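# Interpolation by pseudo-holomorphic curves with bounded derivative, and rational connectedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gournay constructed pseudo-holomorphic cylinders with bounded derivative whose values along one arithmetic progression can be prescribed in a small open set. We prove an interpolation theorem on every Riemann surface of bounded geometry, including the plane. It allows arbitrary separated sets, global target values and jets, and its derivative bound has the optimal order. We also prove a converse: a projective manifold that satisfies even Gournay's local conclusion is rationally connected. Thus bounded-derivative interpolation characterizes rational connectedness. In particular, every rationally connected projective manifold contains a dense Brody curve.

## 1. Introduction

The problem is to extend a map from a discrete subset $\Lambda$ of a Riemann surface to a pseudo-holomorphic map **with bounded derivative**. A nonconstant such map defined on $\mathbb C$ is a *Brody curve*.

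### 1.1 Known results

* For the target $\mathbb P^n$, Gromov [Gr2] and Eremenko [Er] solved the problem for sparse subsets of $\mathbb C$.
* Gournay [Go1] treated almost complex manifolds that contain a cycle of spheres satisfying regularity conditions, one of the spheres being deformable. His source is $\mathbb C/\mathbb Z$, his set is $\Lambda=z_0+iN\mathbb Z$, and the prescribed values lie in a small open set.
* For rationally connected projective manifolds, Campana and Winkelmann [CW] constructed entire curves through any countable set. Du, Guo and Xie [DGX] proved approximation and jet interpolation on all open Riemann surfaces. An, Du, Guo, Wang and Xie [ADGWX, Theorem 1.13] proved the full Oka property.

The results in the last item give no derivative bound. The Oka property cannot give one: abelian varieties are Oka, but their Brody curves are affine. The existence of dense, or even Zariski dense, Brody curves in rationally connected manifolds is left open in [CW, §5.4].

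### 1.2 New results

Let $(M,J)$ be a smooth almost complex manifold of real dimension $2n\ge2$, with a Riemannian metric. It need not be compact or symplectic, and $J$ need not be generic.

For a $J$-holomorphic sphere $u:\mathbb C\cup\{\infty\}\to M$, let
$$D_u:W^{1,4}(u^*TM)\to L^4(\Lambda^{0,1}\otimes u^*TM)$$
be the linearized Cauchy–Riemann operator. Call $u$ *free* if $D_u$ is onto when restricted to the sections vanishing at $0$. For integrable $J$ this is the usual notion.

Call $p\in M$ a *spanning point* if there are free spheres $u_1,\dots,u_n$ with $u_i(0)=p$ whose tangent vectors $u_i'(0)=du_i(0)(1)$ form a complex basis of $T_pM$. Let $\Omega$ be the set of spanning points. It is open (Lemma 1).

A Riemann surface $\Sigma$ with a conformal metric $\sigma$ is *$r$-uniform* if every $x\in\Sigma$ is the centre of a holomorphic chart $z_x$ onto $\{|z|<r\}$ in which $\frac12|dz|\le\sigma\le2|dz|$. The plane is $r$-uniform for every $r$. Flat cylinders, the hyperbolic disc, and all coverings of a compact surface are $r$-uniform for small $r$.

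**Theorem A.** *Let $K\subset\Omega$ be compact and $k\ge0$. There is a constant $C$ with the following property. Let $\Sigma$ be $r$-uniform and let $\Lambda\subset\Sigma$ be $r$-separated. Let $g:\Sigma\to K$ be $(1/r)$-Lipschitz, and $J$-holomorphic on the $r$-neighbourhood of $\Lambda$. Then there is a $J$-holomorphic map $f:\Sigma\to M$ with $|df|\le C/r$ that has the same $k$-jet as $g$ at every point of $\Lambda$.*

**Corollary B.** *Let $K_0$ be a compact subset of a connected component of $\Omega$. There is $C$ such that, for every $r$-uniform $\Sigma$ and every $r$-separated $\Lambda\subset\Sigma$, every map $\Lambda\to K_0$ extends to a $J$-holomorphic map $f:\Sigma\to M$ with $|df|\le C/r$.*

*More generally, with $C$ depending also on $k$, one can prescribe at each $\lambda\in\Lambda$ the $k$-jet of any $J$-holomorphic disc $h_\lambda:\{|z_\lambda|<r\}\to K_0$ with $|dh_\lambda|\le1/r$.*

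The order $1/r$ is optimal, as one sees by prescribing two fixed distinct values at two points at distance $r$.

**Theorem C.** *For a connected complex projective manifold $X$ of positive dimension, the following are equivalent.*

1. *$X$ is rationally connected.*
2. *Every point of $X$ is a spanning point.*
3. *There is $C$ such that every map to $X$ from an $r$-separated subset of an $r$-uniform surface extends to a holomorphic map with $|df|\le C/r$.*
4. *There are a nonempty open set $U\subset X$ and a pair $(\Sigma,\Lambda)$, either $\mathbb C$ with a rank two lattice or $\mathbb C/\mathbb Z$ with $z_0+ib\mathbb Z$ ($b>0$), such that every map $\Lambda\to U$ extends to a holomorphic map $\Sigma\to X$ with bounded derivative. The bound may depend on the map.*

Taking $\Lambda=\mathbb Z+i\mathbb Z$ in (3) answers the question of [CW].

**Corollary D.** *Every countable subset of a rationally connected projective manifold of positive dimension lies on a Brody curve. In particular such a manifold, for instance any Fano manifold, contains a dense Brody curve.*

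Condition (4) for the cylinder is the interpolation conclusion of Gournay's theorem. For projective targets, Theorem C therefore determines exactly when that conclusion holds, and shows that it always improves to the global statement (3), with jets.

For non-integrable $J$, our hypothesis concerns spheres through one point and requires no cycle. It holds, for example, at every point of $\mathbb{CP}^2$ for every $J$ tamed by the standard symplectic form (§2). We do not claim that Gournay's hypotheses imply ours for every non-integrable $J$. Our curves also do not follow a prescribed cycle, as his do.

### 1.3 Methods

Gluing infinitely many spheres was suggested by Gromov [Gr2] and carried out for $\mathbb P^n$ by Matsuo and Tsukamoto [MT], whose use of cubic decay we borrow. We use the gluing framework of [MS] with uniformly local norms, as in [Go1]. Removing obstructions by attaching many bubbles goes back to Taubes, Donaldson, Kollár–Miyaoka–Mori and Graber–Harris–Starr; see also [Go2]. Here the bubbles come in balanced clusters. Their gluing parameters give a right inverse whose norm is independent of $\Sigma$ and $\Lambda$.

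The converse combines polynomial approximation and degree bounds, in the spirit of Yomdin's work, with a criterion of Campana, Demailly and Peternell [CDP].

## 2. Spanning points

**Lemma 1.**

(a) *$\Omega$ is open. For compact $K\subset\Omega$ there is a $C^\infty$-compact set $\mathcal U$ of tuples $(u_1,\dots,u_n)$ as in the definition, containing a tuple based at each point of $K$.*

(b) *If $M$ is compact and $\Omega=M$, the same holds for all $J'$ that are $C^\infty$-close to $J$.*

(c) *Suppose that $u$ is free and that $\xi\mapsto\nabla\xi(0)(1)$ maps $\{\xi\in\ker D_u:\xi(0)=0\}$ onto $T_{u(0)}M$. Then $u(0)\in\Omega$.*

*Proof.* Freeness says that $\xi\mapsto(D_u\xi,\xi(0))$ is onto. By the implicit function theorem and elliptic regularity, a free sphere lies in a $C^\infty$-continuous family of $J'$-spheres $u_{p,J'}$ with $u_{p,J'}(0)=p$, for $(p,J')$ near $(u(0),J)$. Freeness and linear independence are open conditions. A finite cover by closed balls gives (a) and (b).

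In (c), the spheres $v$ near $u$ with $v(0)=u(0)$ form a manifold, and $v\mapsto v'(0)$ is a submersion at $u$. A nonempty open subset of $T_{u(0)}M$ contains a complex basis. ∎

**Example 1.** Let $X$ be projective and rationally connected. Through every point there is a rational curve $u$ with $u^*TX$ ample [Ko, IV.3.9]. Then $H^1(u^*TX(-1))=H^1(u^*TX(-2))=0$, so (c) gives $\Omega=X$. By (b) this persists for all nearby almost complex structures.

**Example 2.** Let $\dim_{\mathbb R}M=4$, and let $u$ be an immersed $J$-sphere with $c_1(u^*TM)\ge3$. Then its image lies in $\Omega$.

Indeed, $D_u$ restricts to the standard operator on the tangent subbundle $\mathcal O(2)$. That operator is onto, and its kernel realizes all holomorphic 1-jets. The quotient operator acts on a line bundle of degree $d\ge1$. It is onto, its kernel has real dimension $2d+2$, and a nonzero kernel element has exactly $d$ zeros counted with their orders [HLS]. The kernel elements vanishing at $0$ and at $d-1$ other fixed points form a space of dimension at least two, on which the derivative at $0$ is injective. Thus (c) applies.

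For every tamed $J$ on $\mathbb{CP}^2$, an embedded $J$-line passes through each point [Gr1]. Hence $\Omega=\mathbb{CP}^2$.

## 3. Proof of Theorem A

### 3.1 Set-up

Embed $M$ in a Euclidean space $E$. All our maps take values in a fixed compact subset of $M$, so we may use the induced metric. Let $\operatorname{pr}$ be the nearest-point retraction onto $M$, and let $\Pi_x:E\to T_xM$ be the orthogonal projection. For an $E$-valued 1-form $\alpha$ on $(\Sigma,j)$ put
$$\alpha^x=\tfrac12(\Pi_x\alpha+J_x\Pi_x\alpha\circ j).$$
A map $f$ is $J$-holomorphic exactly when $(df)^f=0$. We have $|\alpha^x-\alpha^{x'}|\le C|x-x'||\alpha|$. Complex numbers act on $T_pM$ through $J_p$.

Fix $\mathcal U$ as in Lemma 1. In this section, constants depend only on $M,J,K,\mathcal U,k$. The small number $\varepsilon>0$ will be fixed at the end in terms of these data. Rescale $\sigma$ so that $r=\varepsilon^{-2}$. Then $|dg|\le C\varepsilon^2$, and it suffices to find $f$ with $|df|\le C(\varepsilon)$. Pointwise norms refer to $\sigma$ unless marked otherwise.

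Put $l=k+1$ and
$$w=\min(1,\operatorname{dist}(\cdot,\Lambda))^l.$$
Fix a smooth function $\chi:\mathbb C\to[0,1]$, equal to $1$ on $\{|t|\le2\}$ and compactly supported in $\{|t|<3\}$.

**Centres.** Let $\mathcal C$ be a maximal $100$-separated subset of $\{\operatorname{dist}(\cdot,\Lambda)\ge100\}$. Every point is within distance $300$ of $\mathcal C$. So we can partition $\Sigma$ into Borel sets $V_c\subset\{|z_c|\le600\}$, $c\in\mathcal C$. On $\{|z_x|\le r/10\}$, distances are within a factor $2$ of Euclidean distances. Hence
$$\#\{c:|z_c(x)|\le T\}\le C(1+T)^2\qquad(x\in\Sigma,\ 0\le T\le5/\varepsilon).\tag{1}$$

Precompose $g$ with a uniformly Lipschitz map that collapses each $\{|z_c|\le1\}$ to $c$ and is the identity outside the discs $\{|z_c|\le2\}$. Now $g$ equals a constant $p_c$ on $\{|z_c|\le1\}$. It is unchanged where $w<1$, and
$$|g-p_c|\le C\varepsilon\quad\text{on }\{|z_c|\le4/\varepsilon\}.\tag{2}$$
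Choose $(u_{c,i})_{i\le n}\in\mathcal U$ based at $p_c$, and put $a_{c,i}=u_{c,i}'(0)$.

**Bubble positions.** Fix disjoint discs $\{|z-\beta_{im}|\le4\varrho\}$ inside the unit disc, for $1\le i\le n$ and $1\le m\le l+4$. Put
$$A_i(z)=\prod_m(z-\beta_{im}).$$
For an index $b=(c,i,m)$ put
$$t_b=(z_c-\beta_{im})/\varrho,\qquad B_b(\rho)=\{|t_b|<\rho\},\qquad\chi_b=\chi(t_b),\qquad p_b=p_c.$$
Let $\Sigma^\circ=\Sigma\setminus\bigcup_bB_b(1)$. Note that $w=1$ on each $B_b(4)$.

The disc $\{|z_c|\le5/\varepsilon\}$ contains at most one point of $\Lambda$. If it contains one, call its coordinate $\lambda_c$, so that $|\lambda_c|\ge50$, and put $q_c(z)=(1-z/\lambda_c)^{l+1}$. Otherwise put $q_c=1$.

Near $t_b=0$ we have $q_c/A_i=\kappa_b/t_b+O(1)$, with $C^{-1}\le|\kappa_b|\le C$. Put
$$u_b(y)=u_{c,i}(\kappa_by),\qquad a_b=u_b'(0)=\kappa_ba_{c,i}.$$
The $u_b$ lie in a compact set of free spheres. So $D_{u_b}$ has a right inverse $Q_b$ of norm at most $C$, with values in the sections vanishing at $0$.

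### 3.2 A linear problem with poles

For a function or form $\alpha$, let
$$[\alpha]=\sup_x\|\alpha/w\|_{L^4(B(x,1)\cap\Sigma^\circ,\sigma)},$$
where $B(x,1)$ is the $\sigma$-ball of radius one.

**Lemma 2.** (a) *There is an $E$-valued map $s$, smooth away from the points $t_b=0$, such that*
$$|s|+|ds|\le Cw,\qquad|(ds)^g|\le C\varepsilon w\qquad\text{on }\Sigma^\circ.$$
*On $B_b(3)$ it has the form $s=a_b/t_b+s_b$, with $\|s_b\|_{C^2}\le C$ and $\|(ds_b)^{p_b}\|_{C^1}\le C\varepsilon$.*

(b) *Let $\alpha$ be an $E$-valued 1-form that vanishes on every $B_b(2)$, with $[\alpha]\le1$. There are numbers $\tau_b\in\mathbb C$ and an $E$-valued map $h$, locally $W^{1,4}$ away from the points $t_b=0$, both linear in $\alpha$, such that*
$$|\tau_b|\le C,\qquad |h|\le Cw\ \text{ on }\Sigma^\circ,\qquad[dh]\le C,\qquad[(dh-\alpha)^g]\le C\varepsilon.$$
*On $B_b(1)$ it has the form $h=\tau_ba_b/t_b+h_b$, with $\|h_b\|_{C^1}\le C$ and $|(dh_b)^{p_b}|\le C\varepsilon$.*

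*Proof.* Since the $a_{c,i}$ form a basis of $T_{p_c}M$, we can write
$$(\alpha1_{V_c})^{p_c}=\sum_ie_{c,i}\,a_{c,i}\,d\bar z_c,\qquad\|e_{c,i}/w\|_{L^4}\le C.$$
Let $\mathcal T\psi(z)=\frac1\pi\int\frac{\psi(\zeta)}{z-\zeta}\,dA(\zeta)$ be the Cauchy transform. Define
$$s_{c,i}=\frac{q_c}{A_i},\qquad h_{c,i}=\frac{q_c}{A_i}\,\mathcal T\Big(\frac{A_ie_{c,i}}{q_c}\Big),$$
$$s=\sum_{c,i}\chi(\varepsilon z_c)\,s_{c,i}(z_c)\,a_{c,i},\qquad h=\sum_{c,i}\chi(\varepsilon z_c)\,h_{c,i}(z_c)\,a_{c,i}.$$
Away from the poles, $\partial_{\bar z}s_{c,i}=0$ and $\partial_{\bar z}h_{c,i}=e_{c,i}$.

We first estimate one term on $\{|z|\le4/\varepsilon\}$, where $z=z_c$. There $w$ is comparable to $\min(1,|z-\lambda_c|)^l$, or equals $1$ if $q_c=1$. So
$$|q_c|+|q_c'|\le Cw(1+|z|)^{l+1}.$$
By Hölder's inequality, $A_ie_{c,i}/q_c$ is bounded in $L^1$. It is supported in $\{|z|\le600\}$. As $\deg A_i=l+4$, we obtain on $\Sigma^\circ$
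$$|s_{c,i}|+|ds_{c,i}|\le Cw(1+|z|)^{-3},\tag{3}$$
and the same bound for $h_{c,i}$ where $|z|\ge700$.

On $\Sigma^\circ\cap\{|z|\le700\}$ we claim that $|h_{c,i}|\le Cw$ and $\|dh_{c,i}/w\|_{L^4}\le C$. If $q_c=1$ or $|\lambda_c|\ge800$, this follows from the boundedness of $\mathcal T:L^4\to W^{1,4}\subset C^0$ on a fixed disc. Otherwise $\psi=A_ie_{c,i}/(z-\lambda_c)^l$ is bounded in $L^4$, and partial fractions give
$$h_{c,i}(z)=\frac{(z-\lambda_c)^l}{A_i(z)}\big(\mathcal T\psi(z)-\mathcal T\psi(\lambda_c)\big).$$
The claim then follows from Hardy's inequality $\|(v-v(\lambda))/(z-\lambda)\|_{L^4}\le2\|dv\|_{L^4}$ on discs centred at $\lambda$.

The $h_{c,i}$ are meromorphic on the discs $B_b(2)$, and the $s_{c,i}$ on the discs $B_b(4)$. On each disc only one term has a pole, and that pole is simple. Cauchy's estimates bound its residue, which defines $\tau_b$. They also bound the regular parts and their derivatives on the smaller discs by $C(1+|z_c|)^{-3}$.

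By (1), the sum of $(1+|z_c(x)|)^{-3}$ over the relevant $c$ is bounded. This gives all the bounds that do not contain $\varepsilon$.

The $(0,1)$-parts have three sources of error.

* By (2), replacing the superscript $g$ by $p_c$ in a summand costs at most $C\varepsilon$ times the size of its derivative. These errors sum to $O(\varepsilon)$ in each of the stated norms.
* By (3), the derivative of $\chi(\varepsilon z_c)$ contributes $O(\varepsilon^4w)$ for each of $O(\varepsilon^{-2})$ centres. For $s$ on $B_b(3)$, this also holds in $C^1$.
* We have $\sum_c(\alpha1_{V_c})^{p_c}=\alpha^g+O(\varepsilon|\alpha|)$.

This proves the remaining bounds. ∎

### 3.3 The approximate solution

Put $v_b=u_b(\varepsilon/t_b)$ and
$$f_0=\operatorname{pr}\Big(g+\varepsilon s+\sum_b\chi_b\,\big(v_b-p_b-\varepsilon a_b/t_b\big)\Big).$$
The poles cancel: on $B_b(2)$ we have $f_0=\operatorname{pr}(v_b+\varepsilon s_b)$.

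Define a second conformal metric $\gamma$, used only for norms, by
$$\gamma=\varepsilon\sigma\ \text{ on }\Sigma^\circ,\qquad\gamma=\frac{\varepsilon|dt_b|}{\varepsilon^2+|t_b|^2}\ \text{ on }B_b(1).$$
On $B_b(3)$ it is comparable to the round metric in the coordinate $y=\varepsilon/t_b$. For 1-forms $\eta$ and maps $\xi$ with values in $E$, set
$$\|\eta\|=\varepsilon^{-1/2}\sup_x\|\eta/w\|_{L^4(B(x,1),\gamma)},\qquad\|\xi\|_1=\|d\xi\|+\varepsilon^{-1/2}\sup|\xi|/w.$$
The $\sigma$-balls $B(x,1)$ have bounded $\gamma$-area, and $\gamma\ge\varepsilon\sigma/C$. The $L^4$ norm of a 1-form decreases when the conformal metric increases. Therefore
$$\|\eta\|\le C\varepsilon^{-1/2}\sup\frac{|\eta|_\gamma}{w},\qquad\|\eta\|\le C\varepsilon^{-1}\sup\frac{|\eta|}{w},\qquad\|\eta1_{\Sigma^\circ}\|=\varepsilon^{-1}[\eta].\tag{4}$$

On $\{1\le|t_b|\le3\}$, the function $v_b-p_b-\varepsilon a_b/t_b$ is $O(\varepsilon^2)$ in $C^1$. Hence on $\Sigma^\circ$,
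$$|f_0-g|\le C\varepsilon w,\qquad|df_0-dg-\varepsilon\Pi_g\,ds|\le C\varepsilon^2w.\tag{5}$$
On $B_b(2)$ we have $|dv_b|_\gamma\le C$, and $|\varepsilon\beta|_\gamma\le C(\varepsilon^2+|t_b|^2)|\beta|$ for every 1-form $\beta$. So there
$$|f_0-v_b|\le C\varepsilon,\qquad|df_0-dv_b-\varepsilon\Pi_{v_b}ds_b|_\gamma\le C\varepsilon,\qquad|df_0-dv_b|_\gamma\le C(\varepsilon+|t_b|^2).\tag{6}$$
Also $|f_0-g|\le C\min(1,\varepsilon/|t_b|)$ on $B_b(2)$. Together with (5), this gives on all of $\Sigma$
$$|\varepsilon\beta^{f_0}-\varepsilon\beta^g|_\gamma\le C\varepsilon|\beta|.\tag{7}$$

We have $(dv_b)^{v_b}=0$. We also have $|(dg)^g|\le C\varepsilon^2w$, because $g$ is $J$-holomorphic where $w<1$. Lemma 2(a) and (4)–(7) now yield
$$|df_0|_\gamma\le C,\qquad|(df_0)^{f_0}|_\gamma\le C\varepsilon w,\qquad\|(df_0)^{f_0}\|\le C\varepsilon^{1/2}.\tag{8}$$

### 3.4 The equation

We vary both the map and the complex scale of each bubble. For a small bounded sequence $\tau=(\tau_b)$ in $\mathbb C$, let $\phi_\tau$ be the diffeomorphism of $\Sigma$ given by
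$$t_b\mapsto t_b(1+\tau_b\chi_b)$$
on each $B_b(3)$, and by the identity elsewhere. Let $\mu_\tau$ be its Beltrami coefficient, viewed as the antilinear endomorphism $v\mapsto(\partial_{\bar t}\phi_\tau/\partial_t\phi_\tau)\,\bar v$ of $T\Sigma$. It is supported in $\mathcal A=\bigcup_b\{2\le|t_b|\le3\}$. Its linear part in $\tau$ is
$$\dot\mu_\tau(v)=\tau_bt_b\,(\partial_{\bar t}\chi_b)\,\bar v.$$

Let $\mathcal X$ be the Banach space of pairs $(\tau,\xi)$, where $\xi$ is a $W^{1,4}_{\rm loc}$ section of $f_0^*TM$, with finite norm $\sup|\tau_b|+\|\xi\|_1$. Let $\mathcal Y$ be the Banach space of forms with $\eta=\eta^{f_0}$ and $\|\eta\|<\infty$. Put $f_\xi=\operatorname{pr}(f_0+\xi)$ and
$$\mathcal F(\tau,\xi)=\Big(\big(df_\xi\circ(1-\mu_\tau)\big)^{f_\xi}\Big)^{f_0}\in\mathcal Y.$$

Suppose $\mathcal F(\tau,\xi)=0$ with $(\tau,\xi)$ small. The outer projection is injective on $(0,1)$-forms along $f_\xi$, so $df_\xi\circ(1-\mu_\tau)$ is complex linear. Since $(d\phi_\tau)^{-1}$ is $1-\mu_\tau$ precomposed with a complex scalar, $f_\xi\circ\phi_\tau^{-1}$ is then $J$-holomorphic.

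Pointwise,
$$\mathcal F(\tau,\xi)=L(f_0,\xi)\big((df_0+d\xi)\circ(1-\mu_\tau)\big),$$
where the linear operator $L(x,\xi)$ depends smoothly on $(x,\xi)$. So $\mathcal F$ is $C^1$ near $0$. The $\gamma$-length of $(d\mathcal F(\tau,\xi)-d\mathcal F(0))(\dot\tau,\dot\xi)$ is at most a constant times
$$|\dot\xi|\big(|\xi|+|d\xi|_\gamma+|\tau|\big)+|d\dot\xi|_\gamma\big(|\xi|+|\tau|\big)+|\dot\tau|\big(|\xi|+|d\xi|_\gamma+|\tau|1_{\mathcal A}\big).$$
Recall that $|\xi|\le\varepsilon^{1/2}w\|\xi\|_1$. By (4), a form supported in $\mathcal A$ with $\gamma$-length at most one has norm at most $C$. Using (4) for the other terms as well, we get
$$\|d\mathcal F(\tau,\xi)-d\mathcal F(0)\|\le C\|(\tau,\xi)\|\qquad\text{for }\|(\tau,\xi)\|\le1/C.\tag{9}$$

The operator $D=\partial_\xi\mathcal F(0)$ has the form
$$D\xi=(d\xi)^{f_0}+\mathcal B_{f_0}(df_0,\xi),\tag{10}$$
with $\mathcal B_x$ bilinear and smooth in $x$. In particular $\|D\|\le C$. The same formula with $u_b$ in place of $f_0$ gives $D_{u_b}$, because the linearization at a solution does not depend on the trivialization.

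### 3.5 The right inverse

**Lemma 3.** *For small $\varepsilon$, the operator $d\mathcal F(0)$ has a right inverse of norm at most $C$.*

*Proof.* Let $\eta\in\mathcal Y$ with $\|\eta\|\le1$. Write $\approx$ for equality up to a form of norm $O(\varepsilon^{1/2})$. We construct $(\tau,\xi)$, linear in $\eta$ and of norm at most $C$, with $d\mathcal F(0)(\tau,\xi)\approx\eta$. A Neumann series then proves the lemma.

*Step 1: solving on the bubbles.* Regard $B_b(3)$ as a subset of the sphere through $y=\varepsilon/t_b$. Put
$$\xi_b=Q_b\big((\eta1_{B_b(2)})^{u_b}\big),\qquad\xi'=\sum_b\chi_b\Pi_{f_0}\xi_b.$$
Then $\|\xi_b\|_{W^{1,4}}\le C\varepsilon^{1/2}$. As $\xi_b$ vanishes at $y=0$, the embedding $W^{1,4}\subset C^{1/2}$ gives
$$|\xi_b|\le C\min\big(\varepsilon^{1/2},\ \varepsilon|t_b|^{-1/2}\big).$$
In particular $|\xi_b|\le C\varepsilon$ on the support of $d\chi_b$. Hence $\|\xi'\|_1\le C$ by (4).

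On $B_b(2)$, compare (10) for $f_0$ and for $v_b$. By (6),
$$|D\xi'-\eta|_\gamma\le C\big(\varepsilon|d\xi_b|_\gamma+\varepsilon|\eta|_\gamma+(\varepsilon+|t_b|^2)|\xi_b|\big).$$
The last term is $O(\varepsilon)$. Let $\varepsilon\alpha$ be the restriction of $\eta-D\xi'$ to the complement of $\bigcup_bB_b(2)$. By (4),
$$\eta-D\xi'\approx\varepsilon\alpha,\qquad[\alpha]\le C.\tag{11}$$

*Step 2: solving on $\Sigma$.* Let $h$ and $\tau=(\tau_b)$ be given by Lemma 2(b) for this $\alpha$. On $B_b(3)$ define the $T_{p_b}M$-valued functions
$$S_b=\Pi_{p_b}s_b,\qquad\theta_b=\tau_bt_b\,\partial S_b/\partial t_b.$$
By Lemma 2(a), $\theta_b$ is bounded in $C^1$, and $\bar\partial S_b$ and $\bar\partial\theta_b$ are $O(\varepsilon)$. Put
$$H=h+\sum_b\chi_b\big(\theta_b-\tau_ba_b/t_b\big),\qquad\xi''=\varepsilon\Pi_{f_0}H.$$
The map $H$ has no poles. It satisfies $|H|\le Cw$ and $[dH]\le C$, and $|dH|\le C$ on each $B_b(1)$. Thus $\|\xi''\|_1\le C$.

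By (8) and (10), $|D\xi''-\varepsilon(dH)^{f_0}|_\gamma\le C\varepsilon w$. Since $\alpha=\alpha^{f_0}$, (5) gives $\alpha^g=\alpha+O(\varepsilon|\alpha|)$. So (4), (7) and Lemma 2(b) yield
$$D\xi''\approx\varepsilon(dH)^g\approx\varepsilon\alpha+\varepsilon\sum_b\big(\theta_b-\tau_ba_b/t_b\big)\bar\partial\chi_b.\tag{12}$$

*Step 3: changing the scales.* On $\{2\le|t_b|\le3\}$, (5) says that
$$df_0=\varepsilon\big(-a_b/t_b^2+\partial S_b/\partial t_b\big)\,dt_b+O(\varepsilon^2).$$
Therefore
$$\partial_\tau\mathcal F(0)\tau=-(df_0\circ\dot\mu_\tau)^{f_0}\approx-\varepsilon\sum_b\big(\theta_b-\tau_ba_b/t_b\big)\bar\partial\chi_b.\tag{13}$$
Combining (11), (12) and (13) gives $d\mathcal F(0)(\tau,\xi'+\xi'')\approx\eta$. ∎

### 3.6 End of the proof

Let $Q$ be the right inverse. By (8) and (9), for small $\varepsilon$ the map $\eta\mapsto\eta-\mathcal F(Q\eta)$ is a $\frac12$-contraction of the closed ball of radius $2\|\mathcal F(0)\|$ in $\mathcal Y$. Fix such an $\varepsilon$. The fixed point gives a zero $(\tau,\xi)$ of $\mathcal F$ of norm $O(\varepsilon^{1/2})$.

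The map $f=f_\xi\circ\phi_\tau^{-1}$ is $J$-holomorphic. It takes values in a fixed compact set, and $\|df\|_{L^4(B(x,1),\sigma)}\le C(\varepsilon)$ for every $x$. Now $J$-holomorphic discs of class $W^{1,4}$ are smooth, and a family of them with such bounds is precompact in $C^\infty_{\rm loc}$ [MS, Theorems B.4.1 and B.4.2]. Hence $|df|\le C(\varepsilon)$.

Near $\lambda\in\Lambda$, the map $\phi_\tau$ is the identity and $|f-g|\le Cw=O(|z_\lambda|^{k+1})$. So the $k$-jets agree. This proves Theorem A. ∎

**Proof of Corollary B.** Prescribed values are the case of constant $h_\lambda$. Choose a compact set $K$ with $K_0\subset K\subset\Omega$, in which each point of $K_0$ is joined to a fixed point $p_0$ by a path of bounded length. The discs $\{|z_\lambda|<r/4\}$ are disjoint. On each of them, with $z=z_\lambda$, define $g$ as follows:

* for $|z|\le r/16$, let $g=h_\lambda(z)$;
* for $r/16\le|z|\le r/8$, let $g=h_\lambda\big((r/8-|z|)z/|z|\big)$;
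* for $r/8\le|z|\le r/5$, let $g$ run at constant speed in $|z|$ along the path from $h_\lambda(0)$ to $p_0$.

Put $g=p_0$ elsewhere. Apply Theorem A with $r/C'$ in place of $r$, where $C'$ is large and depends only on $K_0$ and $K$. ∎

## 4. Proof of Theorem C

Example 1 gives (1)⇒(2). Corollary B gives (2)⇒(3), and (3)⇒(4) is immediate. For (4)⇒(1) we use the following criterion [CDP, Criterion 1.1(d)].

> If a projective manifold $X\subset\mathbb P^q$ is not rationally connected, then $H^0(X,(T^*X)^{\otimes s}\otimes\mathcal O(a))\neq0$ for pairs of positive integers $(s,a)$ with $s/a$ arbitrarily large.

Condition (4) gives no regular dependence of the curves on the data. We use a volume argument to produce approximate infinitesimal deformations that vanish at many points of $\Lambda$ and form a frame at another. Evaluating a tensor as above on these deformations will contradict the maximum principle.

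Notation in this section is independent of §3. Let $n=\dim X$. Let $F$ be a tuple of homogeneous polynomials generating the ideal of $X\subset\mathbb P^q$, of degrees at most $\delta$, where $\delta\ge2$. Put $\Sigma_R=\{|z|<R\}$ for the plane and $\Sigma_R=\{|\operatorname{Im}z|<R\}$ for the cylinder. Write
$$\Lambda\cap\Sigma_R=\{\lambda_1,\dots,\lambda_N\}.$$
For large $R$, the number $N$ is comparable to $R^2$ for the plane and to $R$ for the cylinder.

### 4.1 Preliminaries

Let $U_0\subset U$ be a closed coordinate ball. For each integer $L$, consider the data in $U_0^\Lambda$ that extend holomorphically with $|df|\le L$. This set is closed by the Arzelà–Ascoli theorem, and it is invariant under the translations preserving $\Lambda$. By Baire's theorem, one of these sets has an interior point. It therefore contains all data that take certain values on a certain finite set. We can translate that finite set off any given finite set. So, for this fixed $L$:

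> Every map from a finite subset of $\Lambda$ to $U_0$ extends to a holomorphic map $\Sigma\to X$ with $|df|\le L$.

**Lemma 4.** *There are $C_1,c_1>0$ such that the following hold for large $R$.*

(a) *Every holomorphic $f:\Sigma\to\mathbb P^q$ with $|df|\le L$ has a holomorphic lift $\hat f:\Sigma_{4R}\to\mathbb C^{q+1}\setminus\{0\}$ such that $u_f=\log|\hat f|$ satisfies $|u_f|\le C_1R^2$ and $|du_f|\le C_1R$.*

(b) *For each $A>0$ there is a vector space $\mathcal P$ of holomorphic maps $\Sigma\to\mathbb C^{q+1}$, of dimension at most $C_AN$, such that each such $\hat f$ is within $e^{-AR^2}$ of an element of $\mathcal P$ on $\Sigma_{3R}$.*

(c) *The Green function $G\ge0$ of $\Sigma_{2R}$ is at least $c_1R^2/N$ on $\Sigma_R\times\Sigma_R$. Moreover,*
$$\sum_{h=1}^NG(z,\lambda_h)\le C_1R^2-\log|z-\lambda_i|\qquad\text{if }|z-\lambda_i|\le c_1.$$

*Proof.* (a) Holomorphic line bundles on $\Sigma$ are trivial, so some lift $\tilde f$ exists. The function $\Delta\log|\tilde f|$ is bounded in terms of $L$. Take its potential over $\Sigma_{4R}$, with kernel $\frac1{2\pi}\log(|z-\zeta|/R)$ on the plane and $\frac1{2\pi}\log|\sin\pi(z-\zeta)|$ on the cylinder. This potential is $O(R^2)$ and has gradient $O(R)$.

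It differs from $\log|\tilde f|$ by a harmonic function. That function equals $\log|h|$ for a nowhere zero holomorphic $h$, up to a term $c\operatorname{Im}z$ with $|c|\le\pi$ on the cylinder. Take $\hat f=\tilde f/h$.

(b) On the plane, truncate the Taylor series at degree $C_AR^2$. On the cylinder, the $\nu$-th Fourier term is at most $e^{C_1R^2-2\pi|\nu|R}$ on $\Sigma_{3R}$, so truncate at $|\nu|\le C_AR$.

(c) On the plane,
$$G(z,\zeta)=\log\left|\frac{4R^2-z\bar\zeta}{2R(z-\zeta)}\right|.$$
This is at least $\log\frac54$ on $\Sigma_R\times\Sigma_R$, and at most $\log(4R/|z-\zeta|)$ everywhere. Comparing the sum with an integral gives the upper bound.

On the cylinder, comparison of boundary values shows that for $\zeta\in\Sigma_R$
$$G(z,\zeta)=\pi\Big(2R-\frac{\operatorname{Im}z\operatorname{Im}\zeta}{2R}\Big)-\log|2\sin\pi(z-\zeta)|+O(1).$$
This is at least $\pi R/2-O(1)$ for $z\in\Sigma_R$, and at most $CR+\log^+(1/\operatorname{dist}(z,\zeta))$ everywhere. ∎

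Suppose now that $X$ is not rationally connected. Choose
$$0\ne\omega\in H^0\big(X,(T^*X)^{\otimes s}\otimes\mathcal O(a)\big),\qquad sc_1>16aC_1.\tag{14}$$
Choose homogeneous coordinates $x_\nu$ and a nonempty open set $W\subset U_0$ such that, near $\overline W$:

* $x_0\ne0$, and $y_\nu=x_\nu/x_0$ ($1\le\nu\le n$) are coordinates on $X$, with coordinate fields $\partial_\nu$;
* some component $\omega(\partial_{i_1},\dots,\partial_{i_s})$ has no zero.

Let $B\subset W$ be a closed ball in these coordinates.

We will choose a large number $A$ and then let $R\to\infty$. Put $\eta=e^{-AR^2}$. **From now on, constants in $O(\cdot)$ may depend on $A$, while constants denoted by $C$ do not.** Neither kind depends on $R$.

### 4.2 A volume argument

For each $y=(y^1,\dots,y^N)\in B^N\subset\mathbb C^{nN}$, choose a holomorphic $f_y:\Sigma\to X$ with $|df_y|\le L$ and $f_y(\lambda_h)=y^h$ for all $h$.

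Sort the $y$ according to the integer parts of $u_{f_y}$ on a fixed 1-net of $\Sigma_{3R}$ with $O(N)$ points. There are at most $e^{O(N\log R)}$ classes. So some class $Y$ has outer Lebesgue measure at least $e^{-O(N\log R)}$. Let $u$ be one of the functions $u_{f_y}$, $y\in Y$. By Lemma 4(a), $|u_{f_y}-u|\le CR$ on $\Sigma_{3R}$ for all $y\in Y$.

For holomorphic $P:\Sigma\to\mathbb C^{q+1}$ define the Hermitian norm
$$\|P\|^2=e^{C_2R}\int_{\Sigma_{3R}}|P|^2e^{-2u}.$$
By the mean value inequality and the bound $|du|\le C_1R$, we can fix $C_2$ so that
$$|P|\le e^{-R}\|P\|\,|\hat f_y|\quad\text{on }\Sigma_{2R+1},\qquad y\in Y.\tag{15}$$

For such $P$ and for $y\in\mathbb C^{nN}$, put
$$\kappa(P,y)=\Big(F\circ P,\ \big(P_\nu(\lambda_h)-y^h_\nu P_0(\lambda_h)\big)_{1\le h\le N,\,1\le\nu\le n}\Big).$$
We measure the first entry in $L^2(\Sigma_{3R})$ and the second in the Euclidean norm.

Apply Lemma 4(b) with $A+C$ in place of $A$, for a large $C$. We get a space $\mathcal P$ of dimension $m=O(N)$ and, for each $y\in Y$, an element $P_y\in\mathcal P$ with
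$$|P_y-\hat f_y|\le e^{-R}|\hat f_y|\ \text{ on }\Sigma_{3R},\qquad\|\kappa(P_y,y)\|\le\eta,\qquad\|P_y\|\le e^{O(R)}.\tag{16}$$

On $\mathcal P\oplus\mathbb C^{nN}$, the map $\kappa$ is a polynomial of degree at most $\delta$, with values in a finite-dimensional Hermitian space $\mathcal H$. Let
$$\Gamma\subset\mathcal P\oplus\mathbb C^{nN}\oplus\mathcal H$$
be the graph of $\kappa/\eta$. It is an algebraic manifold of dimension $d=m+nN=O(N)$. By Bézout's theorem its degree is at most $\delta^d$, whatever the size of $\eta$.

We use two classical volume bounds in a Hermitian space (see [Ch]).

* An algebraic set of pure dimension $d$ meets a ball of radius $\rho$ in volume at most its degree times $\pi^d\rho^{2d}/d!$.
* An analytic subset of pure dimension $m$ of a unit ball that contains the centre has volume at least $\pi^m/m!$ (Lelong).

Let $\Gamma'$ be the open subset of $\Gamma$ consisting of points at distance less than $1$ from some point $(P_y,y,\kappa(P_y,y)/\eta)$ with $y\in Y$. By (16), $\Gamma'$ lies in a ball of radius $e^{O(R)}$. Hence
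$$\operatorname{vol}\Gamma'\le e^{O(RN)}.$$
The fibre of the projection $\Gamma'\to\mathbb C^{nN}$ over each $y\in Y$ has volume at least $\pi^m/m!\ge e^{-O(N\log R)}$.

By the coarea formula, the Jacobian of this projection is at least $e^{-O(RN)}$ at some point
$$x=(P,y',\kappa(P,y')/\eta)\in\Gamma'.$$
This Jacobian is the Hermitian Gram determinant of the functionals $dy^h_\nu$ on $T_x\Gamma$. It factors as $\Delta_1\cdots\Delta_N$, where $\Delta_j$ is the Gram determinant of $dy^j_1,\dots,dy^j_n$ on
$$T_j=\{v\in T_x\Gamma:\ dy^h(v)=0\text{ for all }h<j\}.$$
All singular values of $dy^j:T_j\to\mathbb C^n$ are at most one. So every $\Delta_j\le1$, and there is an index $j>N/2$ with $\Delta_j\ge e^{-O(R)}$. For this $j$, the smallest singular value is also at least $e^{-O(R)}$.

Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis of $\mathbb C^n$. We obtain pairs $(V_i,\dot y_i)\in\mathcal P\oplus\mathbb C^{nN}$, for $1\le i\le n$, with
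$$\dot y_i^h=0\ \ (h<j),\qquad\dot y_i^j=\mathbf e_i,\qquad\|V_i\|\le e^{O(R)},\qquad\|d\kappa_{(P,y')}(V_i,\dot y_i)\|\le\eta e^{O(R)}.\tag{17}$$
By the definition of $\Gamma'$, we also have $\|\kappa(P,y')\|\le2\eta$, and $\|P-P_y\|<1$ for some $y\in Y$.

### 4.3 Almost tangent vector fields

Call a quantity *negligible* if it is at most $e^{(C-A)R^2}$ for large $R$, with $C$ independent of $A$.

By (15) and (16), $|P-\hat f_y|\le2e^{-R}|\hat f_y|$ on $\Sigma_{2R+1}$. So $|P|^{\pm1}\le2e^{C_1R^2}$ there, and $\varphi=[P]$ is a holomorphic map to $\mathbb P^q$ within distance $Ce^{-R}$ of $f_y$. In particular $\varphi$ maps discs of a fixed small radius into small coordinate balls, and $|d\varphi|\le C$ on $\Sigma_{2R}$.

The fields
$$\xi_i=\frac d{dt}\Big|_{t=0}[P+tV_i]$$
are holomorphic sections of $\varphi^*T\mathbb P^q$. By (15) and (17), $|\xi_i|\le e^{O(R)}$.

By the mean value inequality, $F(P(z))$ and $dF_{P(z)}V_i(z)$ are negligible on $\Sigma_{2R}$. By homogeneity they remain so after $P(z)$ and $V_i(z)$ are divided by $|P(z)|$. The cone over $X$ is smooth away from $0$, and its tangent space there is $\ker dF$. Compactness of the unit sphere therefore gives:

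> (∗) For each $z\in\Sigma_{2R}$, the tuple $(\varphi(z);\xi_1(z),\dots,\xi_n(z))$ is at negligible distance from a tuple consisting of a point of $X$ and $n$ vectors tangent to $X$ at that point.

For $z=\lambda_h$, that point of $X$ lies in $W$, and $|P_0(\lambda_h)|\ge|P(\lambda_h)|/C$. The second entries of $\kappa$ and $d\kappa$ show that
$$d(x_\nu/x_0)\big(\xi_i(\lambda_h)\big)-\dot y^h_{i,\nu}$$
is negligible for $1\le\nu\le n$. Combining this with (∗) and (17) gives:

> (∗∗) For $h<j$, the vector $\xi_i(\lambda_h)$ is negligible. The vector $\xi_i(\lambda_j)$ is at negligible distance from $\partial_i$ at a point of $W$ that does not depend on $i$.

### 4.4 The contradiction

On each affine chart $\{x_\alpha\ne0\}$ of $\mathbb P^q$, extend $\omega$ to a regular section $\omega_\alpha$ of $(T^*\mathbb P^q)^{\otimes s}\otimes\mathcal O(a)$. This is possible because a surjection of coherent sheaves on an affine variety is surjective on sections. Let $(\psi_\alpha)$ be a smooth partition of unity subordinate to these charts. View $P$ as a section of $\varphi^*\mathcal O(-1)$, and define
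$$H_\alpha=\big\langle\omega_\alpha(\xi_{i_1},\dots,\xi_{i_s}),P^{\otimes a}\big\rangle,\qquad H=\sum_\alpha(\psi_\alpha\circ\varphi)H_\alpha.$$
Each $H_\alpha$ is holomorphic where it is defined, and
$$|H|\le Ce^{aC_1R^2}\,|\xi_{i_1}|\cdots|\xi_{i_s}|.$$

By (∗), $H_\alpha-H_\beta$ is negligible wherever $\varphi\in\operatorname{supp}\psi_\alpha\cap\operatorname{supp}\psi_\beta$. Since $\sum_\alpha\bar\partial(\psi_\alpha\circ\varphi)=0$, it follows that $\bar\partial H$ is negligible on $\Sigma_{2R}$.

Subtract from $H$ the Cauchy transform of $\partial_{\bar z}H$ over $\Sigma_{2R}$, using the kernel $\cot\pi(z-\zeta)$ on the cylinder. In both cases the kernel has $L^1$ norm at most $CR$. We obtain a holomorphic function $\tilde H$ on $\Sigma_{2R}$ with $\tilde H-H$ negligible.

Now fix $A$ so large that all the negligible quantities above are at most $e^{-(s+a+1)C_1R^2}$. Put $\rho=e^{-C_1R^2}$. By (∗∗) and Cauchy's estimates, $|\xi_i|\le\rho e^{O(R)}$ on the circles $|z-\lambda_h|=\rho$ with $h<j$. Hence, for some number $M_R=aC_1R^2+O(R)$,
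$$\log|\tilde H|\le M_R\ \text{ on }\Sigma_{2R},\qquad\log|\tilde H|\le M_R-sC_1R^2\ \text{ on these circles}.\tag{18}$$
By (∗∗) and the choice of $i_1,\dots,i_s$,
$$\log|\tilde H(\lambda_j)|\ge-aC_1R^2-O(1).\tag{19}$$

Let $\mathcal G=\sum_{h<j}G(\cdot,\lambda_h)$. It vanishes on $\partial\Sigma_{2R}$. By Lemma 4(c), it is at most $2C_1R^2$ on the small circles. Also $\mathcal G(\lambda_j)\ge c_1R^2/4$, since $j-1\ge N/4$.

The function $\log|\tilde H|+\frac s2\mathcal G$ is subharmonic on $\Sigma_{2R}$ outside the small discs. By (18) and the maximum principle it is at most $M_R$ there. Evaluating at $\lambda_j$ and using (19), we get
$$\frac{sc_1}{8}R^2\le2aC_1R^2+O(R).$$
As $R\to\infty$ this contradicts (14). So $X$ is rationally connected, and Theorem C is proved. ∎

## References

[ADGWX] S. An, Y.-H. Du, B. Guo, P.-C. Wang, S.-Y. Xie, *Local characterizations of Oka manifolds*, arXiv:2610.10475.

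[CDP] F. Campana, J.-P. Demailly, T. Peternell, *Rationally connected manifolds and semipositivity of the Ricci curvature*, arXiv:1210.2092.

[CW] F. Campana, J. Winkelmann, *Dense entire curves in rationally connected manifolds*, arXiv:1905.01104.

[Ch] E. M. Chirka, *Complex Analytic Sets*, Kluwer, 1989.

[DGX] Y.-H. Du, B. Guo, S.-Y. Xie, *Analytic and algebraic Oka-1 approximation for smooth projective morphisms with rationally connected fibers*, arXiv:2609.11883.

[Er] A. Eremenko, *Normal holomorphic curves from parabolic regions to projective spaces*, arXiv:0710.1281.

[Go1] A. Gournay, *Complex surfaces and interpolation on pseudo-holomorphic cylinders*, arXiv:1006.1775.

[Go2] A. Gournay, *A Runge approximation theorem for pseudo-holomorphic maps*, arXiv:1006.2005.

[Gr1] M. Gromov, *Pseudo holomorphic curves in symplectic manifolds*, Invent. Math. 82 (1985), 307–347.

[Gr2] M. Gromov, *Topological invariants of dynamical systems and spaces of holomorphic maps: I*, Math. Phys. Anal. Geom. 2 (1999), 323–415.

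[HLS] H. Hofer, V. Lizan, J.-C. Sikorav, *On genericity for holomorphic curves in four-dimensional almost-complex manifolds*, J. Geom. Anal. 7 (1997), 149–159.

[Ko] J. Kollár, *Rational Curves on Algebraic Varieties*, Springer, 1996.

[MS] D. McDuff, D. Salamon, *J-holomorphic Curves and Symplectic Topology*, 2nd ed., AMS, 2012.

[MT] S. Matsuo, M. Tsukamoto, *Brody curves and mean dimension*, J. Amer. Math. Soc. 28 (2015), 159–182.
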